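\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\newtheorem{prop}[them]{Proposition}
\newtheorem{coro}[them]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}

\newcommand{\en}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cork}{\operatorname{corank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ig}{\operatorname{IG}}
\newcommand{\gh}{\operatorname{GH}}
\newcommand{\lk}{\operatorname{Lk}}
\newcommand{\ar}{\mathrel{\mathcal{R}}}
\newcommand{\el}{\mathrel{\mathcal{L}}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bphi}{\boldsymbol{\phi}}

\begin{document}

\title[Free idempotent generated semigroups]{The structure and word problem of free idempotent generated semigroups over endomorphism monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free idempotent generated semigroup $\ig(E)$ over a biordered set $E$ has been studied mainly through its maximal subgroups, which see only its regular elements. We determine the whole of $\ig(E)$ when $E$ is the biordered set of $\en V$, where $V$ is any independence algebra of finite rank; a set, free $G$-act or vector space of any rank; or a finitely generated free module over a Euclidean domain. An element of $\ig(E)$ turns out to be a chain of homomorphisms between subalgebras of $V$, taken up to an explicit notion of isomorphism. The proof rests on a normal form theorem that holds for every biordered set.

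As consequences, the word problem for $\ig(E)$ is decidable over $G\wr\mathcal{T}_n$ exactly when that of $G$ is decidable, is solved over matrices with entries in a division ring by a list of kernels, images, ranks and products, and is decidable over integer matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a semigroup with set of idempotents $E=E(S)$. How much of $S$ can be recovered from $E$? The question has most force when $E$ generates a large part of $S$, as it does in the classical endomorphism monoids. Every non-bijective self-map of a finite set is a product of idempotents \cite{Ho66}, and so is every singular square matrix over a field \cite{Er}, a division ring or a Euclidean domain \cite{La}. Fountain and Lewin \cite{FL1,FL2} treated sets and vector spaces together as independence algebras, a class that also contains the free acts over a group $G$.

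Nambooripad \cite{Na} isolated the information carried by $E$. A pair $e,f\in E$ is \emph{basic} if $ef$ or $fe$ belongs to $\{e,f\}$, and $E$ equipped with the products of its basic pairs is a \emph{biordered set}. The \emph{free idempotent generated semigroup} over $E$ is
\[\ig(E)=\langle\,\bar e\ (e\in E):\ \bar e\bar f=\overline{ef}\ \text{ for every basic pair } e,f\,\rangle .\]
It maps onto every idempotent generated semigroup with biordered set $E$.

Work on $\ig(E)$ first concentrated on its maximal subgroups. These need not be free \cite{BMM1}, and in fact every group occurs \cite{GR1,GY}. For the full transformation monoid $\mathcal{T}_n$, Gray and Ru\v{s}kuc \cite{GR2} found that the group in rank $r\leq n-2$ is $\mathcal{S}_r$. Dolinka, Gould and Yang \cite{DGY} obtained $G\wr\mathcal{S}_r$ for the endomorphism monoid $G\wr\mathcal{T}_n$ of the free $G$-act $F_n(G)$. There are results for matrices over a division ring in rank $1$ \cite{BMM2} and in rank less than $n/3$ \cite{DG}, for other independence algebras in rank $1$ \cite{YG}, and for partition monoids \cite{EGMR}.

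Maximal subgroups do not determine $\ig(E)$, which is typically far from regular. Indeed, its word problem can be undecidable when $E$ is finite and every maximal subgroup has decidable word problem \cite{DGR}. For \emph{finite} $E$, Yang, Dolinka and Gould \cite{YDG} reduced the word problem to constraint satisfaction problems over the maximal subgroups, and deduced that it is decidable for $\mathcal{T}_n$. Dolinka refined this reduction \cite{Do1} and computed its parameters for $\mathcal{T}_n$ \cite{Do2}. These are the closest predecessors of the present work. They do not apply to $G\wr\mathcal{T}_n$ with $G$ infinite, to matrices over an infinite ring, or to infinite rank.

The purpose of this article is to describe all of $\ig(E)$ for $E=E(\en V)$, where $V$ is any of the algebras listed in the abstract. Suppose for the moment that $V$ is an independence algebra of finite rank $n$. Each element of $\ig(E)$ is a product $a_1\cdots a_k$ of regular elements, no two neighbours of which can be merged. The corresponding endomorphisms form a chain
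\begin{equation}\label{eq:chain}
V\twoheadrightarrow\im a_1\longrightarrow\im a_2\longrightarrow\cdots\longrightarrow\im a_k\hookrightarrow V ,
\end{equation}
and each pair of neighbours has a \emph{slack}, namely $n-\rank a_i-\rank a_{i+1}+\rank a_ia_{i+1}$. Our main result, Theorem~\ref{thm:main}, says that if $k\geq2$ and all slacks are positive, then a complete invariant of the product is the chain \eqref{eq:chain}, up to isomorphisms fixing the two copies of $V$. Where the slack is zero the product is cut, and the pieces are compared separately. A factor of rank $n-1$ is always a piece on its own, and is recorded by a reduced path in a graph. The same description holds for modules, with a suitable slack. In infinite rank the slack is a cardinal, which bounds how much the isomorphisms may move.

The article is arranged as follows. Section~\ref{sec:prelim} collects background. In Section~\ref{sec:nf} we prove a normal form theorem for an arbitrary biordered set (Theorem~\ref{thm:nf}). The idea of passing idempotents between neighbouring regular factors comes from \cite{YDG}; a confluence argument allows us to drop all finiteness assumptions. Section~\ref{sec:regular} describes the regular elements. This is only an ingredient, but we give a proof because the results cited above do not cover all the cases we need. Section~\ref{sec:slack} determines what can pass between two neighbours, and Section~\ref{sec:main} assembles the main theorem. The word problems are solved in Section~\ref{sec:wp}.

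\section{Preliminaries: the Graham--Houghton complex, and algebras with bases}\label{sec:prelim}

Maps are composed from left to right. For Green's relations see \cite{Ho95}. We use freely that $\mathcal{R}$ is a left congruence, that $axy\ar a$ implies $ax\ar a$, and the duals of these facts. Every biordered set has the form $E(S)$ \cite{Ea}, and adjoining an identity to $S$ merely adjoins one to $\ig(E)$. So we let $S$ be a monoid, write $\bS=\ig(E)$, and let $\bphi:\bS\to S$ be the morphism with $\bar e\bphi=e$.

A square of idempotents $e\ar f\el g\ar h\el e$ is \emph{singular} if some $k\in E$ satisfies
\[ek=e,\ fk=f,\ ke=h,\ kf=g\qquad\text{or}\qquad ke=e,\ kh=h,\ ek=f,\ hk=g.\]
In either case $hf=g$. The \emph{Graham--Houghton complex} $\gh(E)$ has as vertices the regular $\mathcal{R}$-classes and the regular $\mathcal{L}$-classes of $S$. Each $e\in E$ is an edge from $R_e$ to $L_e$, and each singular square gives a $2$-cell with boundary $ef^{-1}gh^{-1}$. The \emph{value} of a path $e_1e_2^{-1}e_3\cdots e_{2j}^{-1}e_{2j+1}$ from an $\mathcal{R}$-class to an $\mathcal{L}$-class is $\bar e_1\bar e_3\cdots\bar e_{2j+1}\in\bS$. Every prefix of this product is $\mathcal{R}$-related to $\bar e_1$.

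\begin{them}\label{thm:known}
\begin{enumerate}
\item[(i)] \cite{Ea} The morphism $\bphi$ restricts to an isomorphism from the biordered set of $\bS$ onto $E$.
\item[(ii)] \cite{FG,Na,BMM1,GR1} Taking values gives a bijection from the homotopy classes of paths in $\gh(E)$ from $R$ to $L$ onto the set of regular $a\in\bS$ with $a\bphi\in R\cap L$.
\end{enumerate}
\end{them}

Part (ii) is usually stated for maximal subgroups, as an isomorphism with $\pi_1(\gh(E))$; see also \cite[Theorem 4.13]{EGMR}. The form above follows from that by Green's Lemma, together with the theorem of \cite{FG} that every regular element of $\bS$ is the value of a path. The next lemma is also standard.

\begin{lem}\label{lem:lift}
Let $a,x\in\bS$ with $a$ regular. Then $ax\ar a$ in $\bS$ if and only if $(ax)\bphi\ar a\bphi$ in $S$. The dual holds for $\mathcal{L}$.
\end{lem}
\begin{proof}
Only sufficiency needs proof. By induction we may take $x=\bar f$. Since $a$ is $\mathcal{L}$-related to an idempotent, we may take $a=\bar e$. If $efs=e$, then $h=fse$ is an idempotent with $fh=h$ and $eh=e$. Hence $\bar e\bar f\bar h=\bar e\bar h=\bar e$.
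\end{proof}

An \emph{independence algebra} \cite{Go} is an algebra in which subalgebra closure has the exchange property, and every map from a basis into the algebra extends to an endomorphism. If there are no constants, we count $\varnothing$ as a subalgebra. The independent sets form a finitary matroid. So, for subalgebras $B\subseteq C$, we may speak of sets independent \emph{over} $B$, and of bases of $C$ over $B$. Throughout, $V$ is one of the following.
\begin{enumerate}
\item[(A1)] An independence algebra of finite rank $n$.
\item[(A2)] An independence algebra of infinite rank that is \emph{modular}: for all subalgebras $B,C$, every basis of $B$ over $B\cap C$ is independent over $C$.
\item[(A3)] A free module of finite rank $n$ over a commutative Euclidean domain.
\end{enumerate}
Sets, pointed sets, free $G$-acts and vector spaces over division rings are modular; compare the strong independence algebras of \cite{FL2}.

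A \emph{partial basis} is a subset of a basis of $V$, and the subalgebra it generates is called \emph{basic}. The \emph{corank} of either is the number of elements needed to complete a basis. In an independence algebra all subalgebras are basic. In case (A3) the basic ones are the direct summands.

For a partial basis $\sigma$, let $\lk(\sigma)$ be the simplicial complex of finite sets $\tau$, disjoint from $\sigma$, such that $\sigma\cup\tau$ is a partial basis.

\begin{prop}\cite{Bj,Ma}\label{prop:link}
If $\sigma$ has finite corank $m\geq 1$, then $\lk(\sigma)$ is $(m-2)$-connected. In particular it is non-empty, it is connected if $m\geq2$, and it is simply connected if $m\geq3$.
\end{prop}
\begin{proof}
For independence algebras, $\lk(\sigma)$ is the complex of independent sets of a matroid of rank $m$. Any sphere in it lies in a finite submatroid of rank $m$, whose complex is shellable \cite{Bj}.

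For (A3) we recall Maazen's induction on $m$. Complete $\sigma$ to a basis by $z_1,\dots,z_m$. Let the \emph{size} of a vector be the Euclidean norm of its $z_m$-coordinate, normalised so that only $0$ has norm $0$. Let $f$ be a simplicial map from a combinatorial $k$-sphere to $\lk(\sigma)$, with $k\leq m-2$, and let $M$ be the largest size of a vertex of its image. If $M=0$, then $f$ can be coned off with $z_m$.

Otherwise take a simplex $\tau$ of greatest dimension whose vertices all have images of size $M$. The link of $\tau$ maps into the part $K$ of $\lk(\sigma\cup\tau f)$ spanned by the vectors of size less than $M$. Division with remainder by one vector of $\tau f$ retracts $\lk(\sigma\cup\tau f)$ onto $K$. So $K$ is $(m-\dim\tau-3)$-connected, and the map on the link of $\tau$ extends over a ball in $K$. Replacing the star of $\tau$ by the join of this ball with $\partial\tau$ gives a homotopic map with fewer such simplices. Repetition lowers $M$.
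\end{proof}

Let $d$ be a cardinal. A cardinal $t$ is \emph{$d$-small} if $t\leq d$, or if $t$ is finite and $d\geq1$. For homomorphisms $f,g$ from a basic subalgebra $A$ into $V$, we write $f\approx_d g$ if they agree on a basic subalgebra of $d$-small corank in $A$. Thus $\approx_0$ is equality, and \emph{in finite rank $\approx_d$ imposes no condition when $d\geq1$}. In case (A2), modularity shows that the intersection of two subalgebras of $d$-small corank again has $d$-small corank. So $\approx_d$ is always an equivalence relation.

\section{A normal form over an arbitrary biordered set}\label{sec:nf}

In this section $S$ is any monoid. A \emph{sequence} will mean a finite non-empty sequence of regular elements of $\bS$.

\begin{defn}
A pair $(a,b)$ of regular elements of $\bS$ is \emph{reducible} if $ab\ar a$ or $ab\el b$. In that case $ab$ is regular, and replacing consecutive terms $a,b$ of a sequence by the single term $ab$ is a \emph{contraction}. A sequence admitting no contraction is \emph{reduced}.

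If $a,b$ are regular and $x\in\bS$ satisfies $ax\ar a$ and $xb\el b$, then replacing consecutive terms $ax,b$ by $a,xb$, or the reverse, is a \emph{slide}.
\end{defn}

Writing $x$ as a product of generators expresses any slide as a succession of slides by idempotents. We also note the following fact and its dual.
\begin{equation}\label{eq:star}
\text{If $a\ar a'$, then $(z,a)$ is reducible if and only if $(z,a')$ is.}
\end{equation}
Indeed $za\ar za'$, so $za\ar z$ is equivalent to $za'\ar z$. Also $za\el a$ is equivalent to $za'\el a'$, as each of $a,a'$ is a right multiple of the other.

\begin{them}\label{thm:nf}
Let $E$ be any biordered set. Every element of $\ig(E)$ is the product of a reduced sequence. Two reduced sequences have the same product if and only if they are connected by slides.
\end{them}
\begin{proof}
Call sequences \emph{similar} if they are connected by slides. Consider one slide, between $(\dots,z,ax,b,\dots)$ and $(\dots,z,a,xb,\dots)$. The pair $(ax,b)$ is reducible exactly when $(a,xb)$ is, and the two contractions give the same sequence. By \eqref{eq:star}, $(z,ax)$ is reducible exactly when $(z,a)$ is. In that case the results $(\dots,zax,b,\dots)$ and $(\dots,za,xb,\dots)$ differ by a slide, since $zax\ar za$. The pair to the right is dual, and the other positions are unaffected. So contraction at a given position is a well defined partial operation on similarity classes.

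These operations are locally confluent. Contractions of disjoint pairs commute, so suppose that $a,b,c$ are consecutive terms with $(a,b)$ and $(b,c)$ both reducible. We compare $(ab,c)$ with $(a,bc)$.
\begin{itemize}
\item If $ab\ar a$ and $bc\ar b$, then $abc\ar ab\ar a$, so both contract to $(abc)$.
\item The case $ab\el b$, $bc\el c$ is dual.
\item If $ab\el b$ and $bc\ar b$, then $abc\ar ab$ and $abc\el bc$, so both contract to $(abc)$.
\item If $ab\ar a$ and $bc\el c$, then the two differ by a slide.
\end{itemize}

Contractions shorten sequences. By Newman's Lemma \cite{Ne}, each class of the equivalence generated by slides and contractions therefore contains exactly one similarity class of reduced sequences. This equivalence is a congruence with respect to concatenation. Let $N$ be the quotient semigroup, and let $\pi:N\to\bS$ be the morphism that multiplies out a sequence.

If $e,f$ is a basic pair, then $(\bar e,\bar f)$ is reducible. Indeed $\bar e\bar f\ar\bar e$ if $ef=e$ or $fe=e$, and $\bar e\bar f\el\bar f$ if $ef=f$ or $fe=f$. So $\bar e\mapsto(\bar e)$ defines a morphism $\theta:\bS\to N$. A regular $a\in\bS$ is the value $\bar e_1\bar e_3\cdots\bar e_{2j+1}$ of a path, and each prefix is $\mathcal{R}$-related to $\bar e_1$. Contracting from the left gives $a\theta=(a)$. Hence $\pi$ and $\theta$ are mutually inverse, and the theorem follows.
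\end{proof}

We record one general consequence. Write $x\mathrel{\widetilde{\mathcal{R}}}y$ if $x$ and $y$ have the same idempotent left identities, and define $\widetilde{\mathcal{L}}$ dually. A semigroup is \emph{weakly abundant} if every class of these two relations contains an idempotent. It satisfies the \emph{congruence condition} if they are a left and a right congruence, respectively. The following was proved for finite $E$ in \cite{YDG}.

\begin{coro}
For every biordered set $E$, the semigroup $\ig(E)$ is weakly abundant and satisfies the congruence condition.
\end{coro}
\begin{proof}
If $x$ is the product of a reduced sequence $(a_1,\dots,a_k)$, put $\rho(x)=R_{a_1}$; this is well defined by Theorem~\ref{thm:nf}. Let $f\in E$. If $(\bar f,a_1)$ is irreducible, then $\rho(\bar fx)=R_{\bar f}$. Otherwise $\rho(\bar fx)=R_{\bar fa_1}$. To see this, note that $\bar fa_1\cdots a_j\el a_j$ with $j\geq2$ would give $a_{j-1}a_j\el a_j$, so further contractions preserve the $\mathcal{R}$-class of the first term.

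Thus $\rho(\bar fx)\leq R_{\bar f}$, and it follows that $\bar fx=x$ if and only if $\bar fa_1=a_1$. So $\widetilde{\mathcal{R}}$ is the kernel of $\rho$, and each of its classes contains an idempotent. By \eqref{eq:star}, $\rho(\bar fx)$ depends only on $f$ and $\rho(x)$, so $\widetilde{\mathcal{R}}$ is a left congruence. The rest is dual.
\end{proof}

\emph{From now on $S=\en V$, with $V$ as in} (A1), (A2) \emph{or} (A3). Theorem~\ref{thm:nf} leaves two tasks. We must identify the regular elements of $\bS$, and we must decide when two pairs of them are connected by slides. Both will be reduced to the topology of one covering of $\gh(E)$. Its simple connectivity settles the first task. Its components, formed over a larger subalgebra that accommodates both members of a pair, settle the second.

\section{Frames and regular elements}\label{sec:regular}

Let $A$ be a non-empty basic subalgebra. If homomorphisms $u:A\to V$ and $v:V\to A$ satisfy $uv=1_A$, we call $u$ a \emph{frame} of $A$, and say that $v$ is a \emph{retraction} of $u$ and $u$ a \emph{section} of $v$. The frames are the homomorphisms that map a basis of $A$ bijectively onto a partial basis. Every surjection $V\to A$ has a section. The regular elements of $S$ are the endomorphisms with basic image. The \emph{corank} of a frame or of a regular endomorphism is that of its image, and for regular $a\in\bS$ we put $\im a=\im a\bphi$ and $\cork a=\cork a\bphi$.

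Let $X(A)$ be the bipartite graph on the frames of $A$ and the surjections $V\to A$, with an edge $(u,v)$ whenever $uv=1_A$. Map this edge to the idempotent $vu$, the vertex $v$ to $R_{vu}$, and the vertex $u$ to $L_{vu}$. Suppose that $u_0v=1_A$ and that $e\in E$ is $\mathcal{R}$-related to $vu_0$. Then $e=vu$ for exactly one $u$, namely $u=u_0e$, and $uv=1_A$. The dual holds at frames, so our map is a covering of some components of the graph of $\gh(E)$.

If a singular square has $e=vu$, $f=vu'$ and $h=v'u$, then $g=hf=v'u'$. So its boundary lifts to closed paths. Attaching a $2$-cell to each lift makes $X(A)$ a covering complex. For matrices over a division ring this is the covering used in \cite{BMM2}. By induction on length,
\begin{equation}\label{eq:value}
\text{a path in $X(A)$ from $v$ to $u$ projects to a path whose value $a$ has $a\bphi=vu$.}
\end{equation}

\begin{lem}\label{lem:square}
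Every closed path $u,v,u',v',u$ in $X(A)$ is null-homotopic.
\end{lem}
\begin{proof}
The subalgebra $W$ on which $v$ and $v'$ agree is basic, and contains $\im u$ and $\im u'$. Extend a basis of $W$ to one of $V$. Let $k$ fix $W$ pointwise and send each remaining basis element $y$ to $yv'u\in W$. Then $k$ is idempotent, $uk=u$, $u'k=u'$ and $kv=v'$. So the square $vu,vu',v'u',v'u$ is singular.
\end{proof}

Call a set of frames \emph{compatible} if its members have a common retraction. By Lemma~\ref{lem:square}, a list of frames in which neighbours are compatible determines a homotopy class of paths. Every path between frames arises in this way. A closed list contained in one compatible set is null-homotopic.

We use an auxiliary complex, modelled on the complexes $\operatorname{Hom}(K_r,K_n)$ studied in \cite{BK}. For a partial basis $\sigma$, the $2$-complex $P_r(\sigma)$ has a cell for each $r$-tuple $(Z_1,\dots,Z_r)$ of non-empty sets such that $\sigma,Z_1,\dots,Z_r$ are disjoint, their union is a partial basis, and $\sum(|Z_j|-1)\leq2$. This cell is the product of the simplices on the $Z_j$, so the $2$-cells are triangles and squares.

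\begin{lem}\label{lem:hom}
Let $\sigma$ have finite corank $m$. Then $P_r(\sigma)$ is non-empty if $m\geq r$, connected if $m\geq r+1$, and simply connected if $m\geq r+2$.
\end{lem}
\begin{proof}
The first claim is clear, and $P_0(\sigma)$ is a point. We use induction on $r$ and the projection of the first coordinate to $\lk(\sigma)$. The fibre over a vertex $z$ is $P_{r-1}(\sigma\cup\{z\})$. The lifts of an edge or triangle $\tau$ correspond to the vertices of $P_{r-1}(\sigma\cup\tau)$.

If $m\geq r+1$, then the fibres are connected, every edge lifts, and $\lk(\sigma)$ is connected. So $P_r(\sigma)$ is connected.

Let $m\geq r+2$. The fibres are now simply connected, so we may collapse each of them to a point without changing the fundamental group. For an edge $\tau$, the complex $P_{r-1}(\sigma\cup\tau)$ is connected. Hence any two lifts of $\tau$ are joined by a strip of squares, and they become homotopic after the collapse. Every triangle lifts as well. Therefore $\pi_1(P_r(\sigma))$ is a quotient of $\pi_1(\lk(\sigma))$, which is trivial by Proposition~\ref{prop:link}.
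\end{proof}

\begin{prop}\label{prop:frames}
\begin{enumerate}
\item[(i)] Frames $u,u'$ of $A$ lie in the same component of $X(A)$ if and only if they have the same corank $d$ and $u\approx_d u'$.
\item[(ii)] A component whose frames have corank $d\geq2$ is simply connected.
\end{enumerate}
\end{prop}
\begin{proof}
A frame of corank $0$ is bijective, and its component is a single edge. This disposes of $d=0$, and of the necessity in (i) in finite rank.

In case (A2), let $u,u'$ be compatible, with images $U,U'$, and let $A_0$ be the subalgebra on which they agree. Applying a common retraction shows that $U\cap U'=A_0u$. Let $J_0$ be a basis of $A$ over $A_0$. By modularity, $J_0u$ and $J_0u'$ are disjoint and their union is independent over $U\cap U'$. Hence
\begin{equation}\label{eq:corank}
\cork u=|J_0|+\cork\langle U,U'\rangle=\cork u',
\end{equation}
which proves the necessity in (i).

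The remaining claims each concern finitely many frames of the same corank $d\geq1$, related by $\approx_d$. These all agree on a basic subalgebra $A'$ of $d$-small corank in $A$; in finite rank we take $A'=\langle\varnothing\rangle$. Choose a basis of $A'$, let $\sigma$ be its common image, and extend it by $(x_j)_{j\in J}$ to a basis of $A$. We identify the frames that have this restriction to $A'$ with the $J$-tuples $(x_ju)$.

\medskip\noindent{\em Case (a): $d$ is finite.} Here $r=|J|$ is finite, $\sigma$ has corank $r+d$, and our frames are vertices of $P_r(\sigma)$. The vertices of a cell $(Z_1,\dots,Z_r)$ are compatible, since a retraction may send all of $Z_j$ to $x_j$. So paths and homotopies in $P_r(\sigma)$ give paths and homotopies in $X(A)$, and Lemma~\ref{lem:hom} yields (i).

It yields (ii) as soon as we know that two vertices $u,u'$ with a common retraction $v$ are joined in $P_r(\sigma)$ by a path consisting of sections of $v$. Changing one coordinate at a time, we may assume that they differ only at $x_j$. In an independence algebra they are then adjacent, because $x_ju'\in\im u$ would give $x_ju'=x_ju'vu=x_ju$. In a module, $x_ju'-x_ju$ lies in $\ker v$, which is free of rank $d\geq2$. It is therefore a sum of vectors, each belonging to some basis of $\ker v$. Adding these one at a time gives the required path.

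\medskip\noindent{\em Case (b): $d$ is infinite.} Now $|J|\leq d$. Suppose that $F_0,\dots,F_k$ are subalgebras of corank $d$ containing $\sigma$. Well-order $J\times\{0,\dots,k\}$ so that each element has fewer than $d$ predecessors. Choose the entries of $J$-tuples $w_0,\dots,w_k$ in this order, taking each entry of $w_i$ outside the subalgebra generated by $F_i$ and all earlier entries. If a subalgebra $F$ lies in $F_i$ for all $i\in I$, then the entries of the $w_i$ with $i\in I$ are distinct and independent over $F$. So these $w_i$ may be added to any compatible set of our frames with images in $F$, and the set stays compatible. In particular $\{w_0,\dots,w_k\}$ is compatible.

For (i), take $F_0=\im u$ and $F_1=\im u'$. Then $u,w_0,w_1,u'$ is a path.

For (ii), let $u_0,\dots,u_k$ be a closed list, with indices read cyclically, and put $F_i=\langle\im u_i,\im u_{i+1}\rangle$. We may assume that each $F_i$ has corank $d$. Indeed, if $F_i$ does not, then the set $J_0$ in \eqref{eq:corank} for the pair $u_i,u_{i+1}$ has cardinality $d$. Split it into two parts of cardinality $d$. Insert the frame that agrees with $u_{i+1}$ on one part, and with $u_i$ on the other part and on $A_0$. It is a section of the same retraction, and both new subalgebras have corank $d$.

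Now the sets $\{u_i,u_{i+1},w_i\}$ and $\{w_{i-1},u_i,w_i\}$ are compatible. So the loop is freely homotopic to the closed list $w_0,\dots,w_k$, which is null-homotopic.
\end{proof}

\begin{coro}\label{coro:regular}
The regular elements of $\bS$ are as follows.
\begin{enumerate}
\item[(i)] The only one of corank $0$ is the identity.
\item[(ii)] Those of corank $1$ correspond bijectively to the paths without backtracking in $\gh(E)$ that go from an $\mathcal{R}$-class to an $\mathcal{L}$-class through idempotents of corank $1$.
\item[(iii)] Those of corank $d\geq2$ are mapped injectively by $\bphi$. The image consists of the regular endomorphisms $\alpha$ of corank $d$ for which the surjection $\alpha:V\to\im\alpha$ has a section $u$ of corank $d$ with $u\approx_d1$. In finite rank these are all the regular endomorphisms of corank $d$.
\end{enumerate}
\end{coro}
\begin{proof}
We use Theorem~\ref{thm:known}(ii) throughout. Part (i) holds because the component of the identity is a single edge.

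For (ii), it suffices to show that a singular square $vu,vu',v'u',v'u$ of corank $1$ has $u=u'$ or $v=v'$. The singularising idempotent $k$ satisfies either $uk=u$, $u'k=u'$, $kv=v'$, or else $kv=v$, $kv'=v'$, $uk=u'$. The claim is clear if $k=1$. If not, then $\im k=\im u'$, since $\im u'$ has corank $1$ and lies in $\im k$. In the first case $\im u\subseteq\im u'$, so $u=uvu'=u'$. In the second, $vu'=kvu'=k=kv'u'=v'u'$, so $v=v'$.

For (iii), let regular $a,a'$ of corank $d$ have the same image $\alpha$ under $\bphi$. Lift paths representing them to $X(\im\alpha)$, starting at the surjection $\alpha$. By \eqref{eq:value} both lifts end at the inclusion of $\im\alpha$. They are homotopic by Proposition~\ref{prop:frames}(ii), so $a=a'$. The description of the image follows from \eqref{eq:value} and Proposition~\ref{prop:frames}(i).
\end{proof}

Proposition~\ref{prop:frames}(i) also shows that $\mathcal{R}$-related regular elements of $\bS$ have the same corank. Hence slides preserve the corank of each term.

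\section{The slack of a pair}\label{sec:slack}

Let $u$ be a homomorphism into $V$ with basic image $U$, and let $p$ be a homomorphism defined on $V$ with basic image $W$. A \emph{carrier} of $(u,p)$ is a basic subalgebra $C$ with $U\subseteq C$ and $Cp=W$.

\begin{defn}
The \emph{slack} $d(u,p)$ is the greatest corank of a carrier of $(u,p)$. For regular $a,b\in\bS$ we put $d(a,b)=d(a\bphi,b\bphi)$.
\end{defn}

The slack depends only on $\im u$ and $\ker p$. The next lemma shows that the greatest corank exists.

\begin{lem}\label{lem:core}
\begin{enumerate}
\item[(i)] Let $V$ be an independence algebra, and let $p$ map $Y\subseteq V$ bijectively onto a basis of $W$ over $Up$. Then $Y$ is independent over $U$, and $\langle U,Y\rangle$ is a carrier of greatest corank.
\item[(ii)] Let $V$ be as in {\rm(A3)}. Write $W/Up$ as a direct sum of non-zero cyclic modules, generated by the classes of $y_1,\dots,y_\mu\in W$, with each annihilator contained in the next. Then $d(u,p)=n-\rank U-\mu$. If this is positive, a basis of $U$ extends to a partial basis by elements $z_1,\dots,z_\mu$ with $z_jp=y_j$.
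\end{enumerate}
\end{lem}
\begin{proof}
(i) A dependence of $Y$ over $U$ would give one of $Yp$ over $Up$. Call the carriers $\langle U,Y\rangle$ \emph{cores}. Every carrier contains a core, so we need only show that any two cores $C,C'$ have the same corank. This is clear in finite rank.

In case (A2), we first check that $p$ maps every basis of $C=\langle U,Y\rangle$ over $U$ bijectively onto a basis of $W$ over $Up$. A finite subset of $C$ that is independent over $U$ extends to a basis $Z$ of $\langle U,Y_0\rangle$ over $U$, for some finite $Y_0\subseteq Y$. The set $Zp$ spans $\langle Up,Y_0p\rangle$ over $Up$, and $|Z|=|Y_0|$. So $p$ is injective on $Z$, and $Zp$ is independent over $Up$, as required.

Put $N=C\cap C'$, and apply this to a basis that extends a basis of $N$ over $U$. We find that the corank $t$ of $N$ in $C$ equals the corank of $Np$ in $W$. The same is true for $C'$. By modularity, $\cork C=t+\cork\langle C,C'\rangle=\cork C'$.

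(ii) The module $M=W/Up$ needs $\mu$ generators, so every carrier has rank at least $\rank U+\mu$. Put $m=n-\rank U$. If $m=\mu$ we are done, so let $m>\mu$. A basis of a complement of $U$ maps to generators $g_1,\dots,g_m$ of $M$. We claim that changes of basis turn these into $\bar y_1,\dots,\bar y_\mu,0,\dots,0$, where bars denote classes in $M$. This is trivial for $\mu=0$.

For $\mu\geq1$, the Euclidean algorithm makes the components of the $g_j$ in the first summand equal to $(g,0,\dots,0)$, where $g$ generates that summand. As $m\geq2$, we may pass to $(g,\bar y_1,0,\dots,0)$ and then to $(\bar y_1,0,\dots,0)$. A scalar that kills $\bar y_1$ kills $M$, so $g_2,\dots,g_m$ now generate the sum of the other summands. Subtracting a combination of them from $g_1$ gives $\bar y_1$, and the claim follows by induction.

Finally, adjusting the first $\mu$ basis vectors by elements of $U$ gives $z_1,\dots,z_\mu$. Together with $U$ they generate a carrier of corank $m-\mu$.
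\end{proof}

In case (A1), part (i) gives the formula of the Introduction:
\begin{equation}\label{eq:slack}
d(a,b)=n-\rank a-\rank b+\rank ab,
\end{equation}
where ranks are those of the images under $\bphi$.

\begin{lem}\label{lem:invariant}
Let $a,b\in\bS$ be regular, and let $e\in E$ satisfy $a\bar e\ar a$ and $\bar eb\el b$. Then $d(a,\bar eb)=d(a\bar e,b)\geq\cork e$.
\end{lem}
\begin{proof}
The inequality holds because $\im e$ is a carrier for $(a\bar e,b)$. In case (A3) the equality follows from Lemma~\ref{lem:core}(ii), since both pairs give the same module $W/Up$.

In an independence algebra, let $U=\im a$, and let $C=\langle U,Y\rangle$ be a core for $(a,\bar eb)$. Then $Ce=\langle Ue,Ye\rangle$ is a core for $(a\bar e,b)$. Since $e$ is injective on $U$ and on $Y$, and $Ye$ is independent over $Ue$, the restriction $e|_C$ is a frame. If $v$ is a retraction of it, then $ev$ is a retraction of both $e|_C$ and the inclusion of $C$. So $C$ and $Ce$ have the same corank, by Proposition~\ref{prop:frames}(i).
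\end{proof}

In particular, slides preserve all the slacks in a sequence, and only trivial slides are possible at a pair of slack zero.

\begin{lem}\label{lem:corank2}
If $(a,b)$ is irreducible and $d(a,b)\geq1$, then $a$ and $b$ have corank at least $2$.
\end{lem}
\begin{proof}
Let $C\neq V$ be a carrier. If $\cork a\leq1$, then $C=\im a$. So $(ab)\bphi$ and $b\bphi$ have the same image, and $ab\el b$ by Lemma~\ref{lem:lift}.

Suppose that $\cork b\leq1$. The surjection $b\bphi:V\to\im b$ has a section with image inside $C$. By \eqref{eq:value}, this section lies in the same component of $X(\im b)$ as the inclusion. So it has corank at most $1$, and its image is $C$. Hence $b\bphi$ maps $C$ isomorphically onto $\im b$, and thus restricts to a frame on $\im a$. By Lemma~\ref{lem:lift}, $ab\ar a$.
\end{proof}

We now show that positive slack allows every change that the evident invariants permit.

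\begin{prop}\label{prop:transport}
Let $(a,b)$ be an irreducible pair of slack $d\geq1$. Write $a\bphi=su$ and $b\bphi=pt$, where $s:V\to A$ and $p:V\to B$ are surjections onto basic subalgebras, and $u,t$ are frames. Suppose that a frame $u'$ of $A$ and a surjection $p':V\to B$ satisfy
\[u'p'=up,\qquad d(u',p')=d,\qquad u'\approx_d u,\qquad p'\approx_d p.\]
Then slides take $(a,b)$ to a pair $(a',b')$ with $a'\bphi=su'$ and $b'\bphi=p't$.
\end{prop}
\begin{proof}
Put $U=\im u$, $U'=\im u'$ and $B_0=Up=U'p'$. We first choose sets $Y,Y'$, and a bijection $y\mapsto y'$ between them, with the following properties.
\begin{itemize}
\item $yp=y'p'$ for all $y\in Y$, and $y=y'$ apart from a $d$-small number of exceptions.
\item $Y$ extends a basis of $U$ to a basis of a carrier $C$ of $(u,p)$ of corank $d$.
\item $Y'$ extends a basis of $U'$ to a basis of a carrier $C'$ of $(u',p')$ of corank $d$.
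\end{itemize}
In case (A3), apply Lemma~\ref{lem:core}(ii) to both pairs with the same $y_j$. In an independence algebra, let $N$ be the subalgebra on which $p$ and $p'$ agree. Choose a subset of $N$ that $p$ maps bijectively onto a basis of $\langle B_0,Np\rangle$ over $B_0$, and put it into both $Y$ and $Y'$. A $d$-small number of elements complete this to a basis of $B$ over $B_0$. Add one preimage of each under $p$ to $Y$, and one under $p'$ to $Y'$. Lemma~\ref{lem:core}(i) then applies.

Let $w:C\to V$ be the inclusion. Let $w':C\to V$ be the frame with $xu\mapsto xu'$ for $x\in A$, and $y\mapsto y'$ for $y\in Y$. Both have corank $d$, and $w\approx_dw'$. By Proposition~\ref{prop:frames}(i), they lie in the same component of $X(C)$.

Let $u_0$ be $u$ regarded as a map into $C$, and let $p_0=p|_C$. Then $u=u_0w$, $u'=u_0w'$ and $wp=p_0=w'p'$. Since $p_0$ is onto $B$, the frame $w$ has a retraction $v$ with $vp_0=p$: send each element $z$ of a basis of $V$ over $C$ to a preimage of $zp$ under $p_0$. In the same way $w'$ has a retraction $v'$ with $v'p_0=p'$.

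To each edge $(w_1,v_1)$ of $X(C)$ attach the pair of endomorphisms $(su_0w_1,\,v_1p_0t)$. The edge $(w,v)$ gives $(a\bphi,b\bphi)$, and $(w',v')$ gives $(su',p't)$. These two edges lie in one component. So it is enough to show that, if $(a\bphi,b\bphi)$ is attached to an edge $(w_1,v_1)$, then one slide leads to any adjacent edge.

For an edge $(w_2,v_1)$, put $e=v_1w_2$. Then $(a\bar e)\bphi=su_0w_2$, which is $\mathcal{R}$-related to $a\bphi$, and $(\bar eb)\bphi=b\bphi$. Lemma~\ref{lem:lift} gives $a\bar e\ar a$ and $\bar eb\el b$. By Lemma~\ref{lem:corank2} and Corollary~\ref{coro:regular}(iii), $\bar eb=b$. So $(a,b)=(a,\bar eb)$ slides to $(a\bar e,b)$, as required.

For an edge $(w_1,v_2)$, put $e=v_2w_1$. In the same way $a\bar e=a$ and $(\bar eb)\bphi=v_2p_0t$, and $(a,b)$ slides to $(a,\bar eb)$.
\end{proof}

\section{The main theorem}\label{sec:main}

From here on, a term of a sequence that is used as a map stands for its image under $\bphi$. Corollary~\ref{coro:regular} says what the terms can be. By Lemma~\ref{lem:lift}, reducibility of a pair can be read off from these maps. Thus the following theorem describes $\ig(E)$ entirely in terms of $V$.

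\begin{them}\label{thm:main}
Let $V$ be an independence algebra of finite rank, a modular independence algebra of infinite rank, or a finitely generated free module over a Euclidean domain. Let $E$ be the biordered set of $\en V$.

Every element of $\ig(E)$ is the product of a reduced sequence. Two reduced sequences $(a_1,\dots,a_k)$ and $(b_1,\dots,b_l)$ have the same product if and only if $k=l$ and there are isomorphisms $\gamma_i:\im a_i\to\im b_i$ such that:
\begin{enumerate}
\item[(i)] $a_1\gamma_1=b_1$, the map $\gamma_k$ is the identity, and $xa_{i+1}\gamma_{i+1}=x\gamma_ib_{i+1}$ for all $i<k$ and $x\in\im a_i$;
\item[(ii)] for each $i<k$, the pairs $(a_i,a_{i+1})$ and $(b_i,b_{i+1})$ have the same slack $d_i$, and
\[\gamma_i\approx_{d_i}1,\qquad a_{i+1}\gamma_{i+1}\approx_{d_i}b_{i+1};\]
\item[(iii)] $a_i=b_i$ in $\ig(E)$ whenever $a_i$ has corank $1$.
\end{enumerate}
\end{them}
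\begin{proof}
By Theorem~\ref{thm:nf}, we must show that the conditions hold exactly when the sequences are connected by slides.

Suppose that they are so connected. Slides preserve length, coranks and slacks. By Lemmas~\ref{lem:invariant} and \ref{lem:corank2} they do not change a term of corank $1$, so (iii) holds. Conditions (i) and (ii) survive inverting and composing the isomorphisms. So we need only consider one slide by an idempotent, which replaces the terms $a,\bar eb$ in positions $i,i+1$ by $a\bar e,b$.

Let $\gamma_i$ be the restriction of $e$ to $\im a$, and let every other $\gamma_j$ be the identity. Then (i) holds, and (ii) holds with equalities at all positions other than $i$. At position $i$ we have $\cork e\leq d_i$ by Lemma~\ref{lem:invariant}. If $d_i=0$ then $e=1$, and if $d_i\geq1$ there is nothing to check in finite rank. In case (A2), the maps $\bar eb$ and $b$ agree on $\im e$. Also $\gamma_i$ is the identity on $\im a\cap\im e$, whose corank in $\im a$ is at most $d_i$ by modularity. So (ii) holds.

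Conversely, suppose that the conditions hold. We modify the first sequence by slides, working from left to right. Assume that we have arranged that $a_j=b_j$ in $\bS$ for $j<i$, and that $a_i\gamma_i=b_i$ as maps, without changing $\im a_i$ or any term after the $i$th. For $i=1$ this is part of (i).

Let $i<k$. Put $A=\im a_i$ and $B=\im b_{i+1}$, let $u$ be the inclusion of $A$, and set
\[s=a_i,\qquad u'=\gamma_i,\qquad p=a_{i+1}\gamma_{i+1},\qquad p'=b_{i+1},\qquad t=\gamma_{i+1}^{-1}.\]
If $d_i=0$, then $u=u'$ and $p=p'$ by (ii), and we make no slides. If $d_i\geq1$, then (i) and (ii) are exactly the hypotheses of Proposition~\ref{prop:transport}, and we make the slides it provides. In both cases the $i$th term now has image $su'=b_i\bphi$ under $\bphi$, and the next has image $p't=b_{i+1}\gamma_{i+1}^{-1}$.

If the $i$th term has corank $1$, then it has never been changed, and it equals $b_i$ by (iii). Otherwise it equals $b_i$ by Corollary~\ref{coro:regular}. So our assumption holds for $i+1$. When $i=k$, we have $a_k\bphi=b_k\bphi$ because $\gamma_k$ is the identity, and $a_k=b_k$ follows in the same way.
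\end{proof}

In finite rank, condition (ii) restricts the $\gamma_i$ only where the slack is zero. Cut a reduced sequence at these places, and call the pieces its \emph{blocks}. The theorem then reads as follows.

\begin{coro}\label{coro:blocks}
Let $V$ have finite rank $n$. Two reduced sequences have the same product if and only if their blocks occupy the same positions, their terms of rank $n-1$ agree, and for corresponding blocks $(a_s,\dots,a_t)$ and $(b_s,\dots,b_t)$ the chains
\[V\twoheadrightarrow\im a_s\to\cdots\to\im a_t\hookrightarrow V,\qquad V\twoheadrightarrow\im b_s\to\cdots\to\im b_t\hookrightarrow V\]
are isomorphic by an isomorphism that is the identity on both copies of $V$.
\end{coro}

For $V=F_n(G)$, sequences of length one return the theorem of \cite{DGY} on maximal subgroups. For a finite set $V$, sequences of length two give the information computed in \cite{Do2}. We can also locate the non-regular elements within Green's relations.

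\begin{coro}\label{coro:green}
Let $V$ have finite rank, and let $x$ be the product of a reduced sequence $(a_1,\dots,a_k)$. The $\mathcal{R}$-class of $x$ consists of the products $a_1\cdots a_{k-1}a$ with $a\ar a_k$. Its $\mathcal{L}$-class consists of the products $aa_2\cdots a_k$ with $a\el a_1$.
\end{coro}
\begin{proof}
We treat $\mathcal{R}$. The products listed are clearly $\mathcal{R}$-related to $x$. Call $(\rank a_1,\dots,\rank a_k)$ the \emph{type} of $x$. Order types lexicographically, with every proper extension of a type counted as smaller than it.

Let $f\in E$. If $a_k\bar f\ar a_k$, then $(a_1,\dots,a_{k-1},a_k\bar f)$ is reduced and $x\bar f$ has the type of $x$. Otherwise the type of $x\bar f$ is smaller. This is clear if $(a_k,\bar f)$ is irreducible. If it is reducible, then contractions lead to a reduced sequence $(a_1,\dots,a_{j-1},a_j\cdots a_k\bar f)$. Its last term is not $\mathcal{R}$-related to $a_j$, so by Lemma~\ref{lem:lift} it has smaller rank than $a_j$.

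Right multiplication thus never raises the type. If $xz\ar x$, every letter of $z$ must therefore fall under the first case, and $a_kz\ar a_k$.
\end{proof}

\section{Consequences for the word problem}\label{sec:wp}

Let $V$ have finite rank $n$. The input to the word problem is a pair of words over $E$, each letter being given by its effect on a fixed basis.

A word is a sequence of idempotents, and we contract it until it is reduced. By Lemma~\ref{lem:lift}, each test for reducibility takes place in $S$. A term of rank at most $n-2$ is stored as an endomorphism, and a term of rank $n-1$ as a path. Suppose that a contraction of non-identity terms $a,b$ has rank $n-1$. Then both have rank $n-1$, and $L_{a\bphi}\cap R_{b\bphi}$ contains an idempotent $h$. We join the two paths by $h^{-1}$ and cancel any backtracking. What remains is to compare chains as in Corollary~\ref{coro:blocks}.

\begin{coro}\label{coro:wreath}
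Let $G$ be a finitely generated group, let $n\geq2$, and let $E$ be the biordered set of $\en F_n(G)\cong G\wr\mathcal{T}_n$. The word problem for $\ig(E)$ is decidable if and only if that for $G$ is.
\end{coro}
\begin{proof}
Let $x_1,\dots,x_n$ be a basis. For $g\in G$, let $e_g$ send $x_2$ to $gx_1$ and fix the other basis elements. Then $\bar e_g=\bar e_1$ exactly when $g=1$, which proves necessity.

Conversely, reducibility and slack depend only on the underlying transformations in $\mathcal{T}_n$. There are finitely many choices for the bijections that the $\gamma_i$ induce on $G$-orbits. Fix one such choice. If $x$ is a basis element of $\im a_i$, then $x\gamma_i=gx'$ for a known basis element $x'$, and we require $xa_{i+1}\gamma_{i+1}=g(x'b_{i+1})$. As the action is free, this determines $g$. Starting from $\gamma_k=1$, we thus obtain at most one candidate for the $\gamma_i$. It can be checked using the word problem for $G$, as can equality of paths.
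\end{proof}

For matrices over a division ring, the isomorphisms can be eliminated altogether. Products in the next statement are products of matrices.

\begin{them}\label{thm:linear}
Let $Q$ be a division ring and let $E=E(M_n(Q))$. Two reduced sequences have the same product in $\ig(E)$ if and only if their blocks occupy the same positions, their terms of rank $n-1$ agree, and corresponding blocks satisfy, for all $s\leq i\leq j\leq t$,
\begin{align*}
a_s\cdots a_t&=b_s\cdots b_t,&\ker(a_s\cdots a_j)&=\ker(b_s\cdots b_j),\\
\rank(a_i\cdots a_j)&=\rank(b_i\cdots b_j),&\im(a_j\cdots a_t)&=\im(b_j\cdots b_t).
\end{align*}
Hence the word problem can be solved with a number of arithmetic operations and equality tests in $Q$ that is polynomial in $n$ and the length of the input.
\end{them}
\begin{proof}
Necessity is immediate from Corollary~\ref{coro:blocks}. For sufficiency, regard $\mathbf{U}=(\im a_s\to\cdots\to\im a_t)$ as a representation of a linearly oriented path, and define $\mathbf{U}'$ from the $b_j$ in the same way. We use two standard facts about such representations. First, each is a direct sum of interval representations, with multiplicities determined by the ranks of the composite maps. Second, one in which all maps are onto is an injective object.

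Let $\mathbf{A}\subseteq\mathbf{U}$ have components $\im(a_s\cdots a_j)$, and define $\mathbf{A}'$ likewise. The condition on kernels shows that $xa_s\cdots a_j\mapsto xb_s\cdots b_j$ is an isomorphism $\mathbf{A}\to\mathbf{A}'$. The condition on products shows that it is the identity at $t$.

Let $\mathbf{I}$ have components $\im(a_j\cdots a_t)/\im(a_s\cdots a_t)$, with inclusions as maps. It is a quotient of both $\mathbf{U}$ and $\mathbf{U}'$. Choose a basis of $\im a_t$ over $\im(a_s\cdots a_t)$ that is adapted to the flag of subspaces $\im(a_j\cdots a_t)$. For each of its vectors $z$, take the least $j$ with $z\in\im(a_j\cdots a_t)$, and choose preimages of $z$ in $\im a_j$ and in $\im b_j$. These preimages generate subrepresentations $\mathbf{B}\subseteq\mathbf{U}$ and $\mathbf{B}'\subseteq\mathbf{U}'$, each mapping isomorphically onto $\mathbf{I}$. The resulting isomorphism $\mathbf{B}\to\mathbf{B}'$ is the identity at $t$.

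The kernel of $\mathbf{U}\to\mathbf{I}$ contains the injective object $\mathbf{A}$. So $\mathbf{U}=\mathbf{A}\oplus\mathbf{B}\oplus\mathbf{Z}$, where $\mathbf{Z}$ vanishes at $s$ and at $t$. Similarly $\mathbf{U}'=\mathbf{A}'\oplus\mathbf{B}'\oplus\mathbf{Z}'$. Ranks are additive over direct sums, so the condition on ranks gives $\mathbf{Z}\cong\mathbf{Z}'$. The sum of the three isomorphisms satisfies $a_s\gamma_s=b_s$ and $\gamma_t=1$, as Corollary~\ref{coro:blocks} requires.

The reduction of a word, the slacks \eqref{eq:slack} and the displayed conditions can all be computed by Gaussian elimination.
\end{proof}

For example, let $(a,b)$ be an irreducible pair of positive slack over $M_n(Q)$. The element $ab$ of $\ig(E)$ remembers exactly three things: the matrix product, the kernel of $a$ and the image of $b$.

Over the integers we compare chains using a theorem of Grunewald and Segal \cite[Algorithm A]{GS}. It provides an algorithm that, given explicitly an arithmetic subgroup of an algebraic $\mathbb{Q}$-group, a rational linear action of that $\mathbb{Q}$-group defined over $\mathbb{Q}$, and two rational vectors, decides whether the vectors lie in the same orbit of the arithmetic subgroup.

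\begin{coro}\label{coro:integer}
The word problem for $\ig(E(M_n(\mathbb{Z})))$ is decidable, uniformly in $n$.
\end{coro}
\begin{proof}
Smith normal forms decide reducibility and, by Lemma~\ref{lem:core}(ii), compute slacks. Consider two corresponding blocks. If $s=t$, we simply compare the matrices, and also the paths when the rank is $n-1$.

If $s<t$, we check that $\ker a_s=\ker b_s$, that $\im a_t=\im b_t$, and that $a_j$ and $b_j$ have the same rank $r_j$ for each $j$. The maps $\gamma_s$ and $\gamma_t$ are then forced. Choose bases of all the images so that these two maps have identity matrices. Each chain becomes a tuple of integer matrices. By Corollary~\ref{coro:blocks}, we must decide whether the two tuples lie in the same orbit of $\prod_{s<j<t}\mathrm{GL}_{r_j}(\mathbb{Z})$, acting by change of bases. The algorithm of \cite{GS} does this.
\end{proof}

\end{document}
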